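\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newcommand{\A}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\F}{\mathfrak F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dbar}{\overline\partial}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rot}{rot}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{thmB}{Theorem \ref{bmodel}}
\newtheorem*{thmC}{Theorem \ref{compare}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
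\newtheorem{remk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Closed String TCFT for Families of Modules]{Closed String TCFT for Families of Modules over a Calabi-Yau Elliptic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Costello, Tradler and Zeinalian used heat kernels to make the chains on the moduli spaces of Riemann surfaces act on the Hochschild complex of a Calabi-Yau elliptic space. We extend their action to a larger complex, built from holomorphic families of modules. The family of points of a compact complex manifold with trivial canonical bundle then gives a theory in all genera whose space of states is the full Hodge cohomology. The manifold need not be algebraic or K\"ahler, and no generator of its derived category is required.
\end{abstract}

\maketitle \setcounter{tocdepth}{1} \tableofcontents

\section{Introduction}

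Let $\A$ be a Hermitian Calabi-Yau elliptic space. The main theorem of Costello, Tradler and Zeinalian \cite{CTZ} makes the Hochschild complex of $\A$ into a closed topological conformal field theory (TCFT). More precisely, it gives a lax algebra over $C_*(MG)$, where $MG$ is a ribbon graph model for Segal's prop of surfaces with incoming boundary on every component.

The Hochschild complex only sees the modules which $\A$ generates. To obtain the B-model of a Calabi-Yau manifold $X$, it is therefore assumed in \cite[Section 10]{CTZ} that $X$ is projective, and $\A$ is taken to be the endomorphism algebra of a generator of the derived category. This leaves out the general K3 surface, the general complex torus of dimension at least two, and all non-K\"ahler examples.

In this paper we enlarge the complex on which the surfaces act. Let $\F$ be a set of families of $\A$-modules, each parametrised by a compact complex manifold. We define complexes $L_*(\F)[n]$ of Hochschild chains in which each object is integrated against a current on its parameter space.

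\begin{thmA}
For every $\A$ and every $\F$ there are explicit chain maps
$$C_*(MG(n,m))\otimes L_*(\F)[n]\to L_*(\F)[m]$$
which make $n\mapsto L_*(\F)[n]$ a lax algebra over $C_*(MG)$. They are natural for inclusions of sets of families and, up to homotopy, independent of all metrics and connections.
\end{thmA}

When $\F$ consists of the one module $\A$, parametrised by a point, this is the theorem of \cite{CTZ}; see Remark \ref{old}. The independence of the metric no longer requires the space of metrics to be connected.

The gain comes from parameter spaces of positive dimension. A complex manifold may have very few coherent sheaves, but it always has the family of its points, parametrised by the manifold itself. This family can take the place of a generator.

\begin{thmB}
Let $X$ be any connected compact complex manifold with a holomorphic volume form, let $\A=\Omega^{0,*}(X)$, and let $\F$ contain the family of points. Then the space of states of the resulting TCFT is
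$$\bigoplus_{p,q}H^q(X,\Omega^p_X).$$
Rotation of the circle acts by $\pm\partial$. The pair of pants with two outputs is dual, up to sign, to the Yoneda product on $\Ext^*_{X\times X}(\cO_\Delta,\cO_\Delta)$. The annulus with two inputs gives a perfect pairing.
\end{thmB}

This theory receives a map from the theory which \cite{CTZ} attach to any complex of bundles $E$ on $X$. We determine when that map is an equivalence.

\begin{thmC}
The map is a quasi-isomorphism if and only if $\cO_\Delta$ lies in the thick subcategory generated by $E^\vee\boxtimes E$. This holds if $X$ is projective and $E$ is a generator. It fails for every $E$ if $X$ is not an algebraic space.
\end{thmC}

So we recover the B-model of \cite{CTZ} wherever it was defined, and families cannot be avoided on a non-algebraic manifold. The Iwasawa manifold gives a TCFT with perfect pairing which does not come from any smooth and proper $\Z$-graded algebra (Example \ref{iwasawa}).

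Closed TCFTs were first constructed from Calabi-Yau algebras and categories by Kontsevich and Soibelman \cite{KS} and by Costello \cite{C1}. Later versions work over the integers \cite{WW}, for pre-Calabi-Yau algebras \cite{KTV}, and for Calabi-Yau algebras in a symmetric monoidal $\infty$-category \cite{BSZ}. In all of them the space of states is the ordinary Hochschild homology of an algebra, or of a category with a set of objects. For compact complex manifolds, the Mukai pairing and the Cardy condition were studied by C\u ald\u araru and Willerton \cite{CW}. The existence of a theory in all genera is suggested by the cobordism hypothesis \cite{L}, applied to a large category of analytic sheaves such as that of \cite{CS}. We use neither of these, and we know of no earlier construction.

We take the graph spaces, and the recipe of deleting the outgoing circles, from \cite{CTZ}. The forms attached to graphs are those of Costello \cite{C2}, with parameters added. Heat kernels suit this purpose because they vary smoothly even where the cohomology jumps, as $\Ext^*(\cO_x,\cO_y)$ does at $x=y$. Twisted resolutions of the diagonal of a non-algebraic manifold go back to Toledo and Tong \cite{TT}, and we use them in the form given by Block \cite{B}. As in \cite{CTZ}, our manifolds are compact and our surfaces have incoming boundary. We do not address the conjectural relation with Gromov-Witten theory.

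The paper is arranged as follows. Section 2 introduces families of modules and their propagators. Section 3 recalls the graph spaces and constructs forms on them. Section 4 describes the chains and currents we need, and Section 5 the enlarged Hochschild complex. The action is constructed in Section 6. Section 7 computes the homology for the family of points, and Section 8 treats the resulting B-model.

\section{Families of modules}

Complexes are $\Z/2$-graded over $\C$, and $\Z$-graded in the last two sections. Koszul signs are understood, and $\pm$ denotes a sign which depends only on degrees. Tensor products of spaces of sections are completed.

We use the following data of a Hermitian Calabi-Yau elliptic space \cite[Section 1]{C2}. The unital algebra $\A$ consists of the sections of a bundle of algebras on a closed manifold $M$. It has a first order differential $Q$ which makes it an elliptic complex, and a closed, fibrewise non-degenerate trace $\Tr$. The metric gives an odd first order operator $Q^\dagger$, self-adjoint for the pairing $\Tr(aa')$, such that $[Q,Q^\dagger]$ has positive definite principal symbol.

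When the trace is odd, forms and chains on graph spaces have coefficients in the determinant local system, exactly as in \cite{C2,CTZ}. Our parameters do not affect this local system, and we leave it out of the notation.

\begin{defn}
A \emph{family} $E$ of $\A$-modules consists of a compact complex manifold $B_E$, a graded vector bundle $W_E$ on $B_E\times M$, and a differential $Q_E$ on the sections of $W_E\otimes\Lambda^{0,*}B_E\otimes\A$. The differential must make these sections a right dg module over $(\Omega^{0,*}(B_E)\otimes\A,\ \dbar+Q)$.
\end{defn}

For two families, let $\cH(E,F)$ be the space of sections of
$$\Hom(W_F,W_E)\otimes\Lambda^{0,*}(B_E\times B_F)\otimes\A$$
on $B_E\times B_F\times M$. It has the differential $a\mapsto Q_Ea\mp aQ_F$, again written $Q$. Locally this is the sum of $\dbar$, the differential of $\A$, and a term of order zero. Hence it is an elliptic complex.

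We also view $\cH(E,F)$ as the $(0,*)$-forms on $B_E\times B_F$ with values in a bundle of Fr\'echet spaces. A \emph{fibrewise operator} is a smooth family of continuous operators between the fibres of such bundles, with coefficients in the $(0,*)$-forms of the base. These bundles and operators pull back along holomorphic maps of bases, compatibly with the differentials.

There are two basic fibrewise chain maps. One is the composition $\cH(E,F)\otimes\cH(F,F')\to\cH(E,F')$, defined over $B_E\times B_F\times B_{F'}$. The other is the cyclic trace $\Tr$ on $\cH(E,E)$, defined over the diagonal of $B_E\times B_E$. It combines the supertrace of $W_E$ with the trace of $\A$, and takes values in $\Omega^{0,*}(B_E)$.

\begin{defn}
A \emph{propagator} for a set $\F$ of families assigns to each pair $E,F\in\F$ an even smooth form $P(t)$ on $[0,\infty)$, with values in fibrewise operators on $\cH(E,F)$, such that:
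\begin{enumerate}
\item $dP+[Q,P]=0$, and the pullback of $P$ to $t=0$ is the identity;
\item the operators on $\cH(E,F)$ and $\cH(F,E)$ are transposes for $\Tr(aa')$;
\item for $t>0$, the operator $P(t)$ has a kernel which is smooth in all variables.
\end{enumerate}
A propagator over the simplex $\Delta_k$ is defined in the same way, using forms on $\Delta_k\times[0,\infty)$.
\end{defn}

\begin{lem}\label{propagators}
Propagators exist. Any propagators $P_0,\dots,P_k$ are the values at the vertices of a propagator over $\Delta_k$, which can be chosen compatibly with faces.
\end{lem}

\begin{proof}
Choose a connection along $M$ on each $W_E$, and couple $Q^\dagger$ to the induced connection on $\Hom(W_F,W_E)$. The connections on $\Hom(W_F,W_E)$ and $\Hom(W_E,W_F)$ are dual, so the coupled operator is still self-adjoint for the trace pairing. The same then holds for $H=[Q,Q^\dagger]$. This is a fibrewise differential operator of order two which commutes with $Q$. Its principal symbol is that of the Laplacian of $\A$, tensored with an identity matrix, and so is positive definite.

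By the standard theory of parabolic equations on a closed manifold (see \cite{G}), $e^{-tH}$ acts on smooth sections, smoothly for $t\ge0$, and has a smooth kernel for $t>0$. This does not require the lower order terms to be Hermitian. Duhamel's formula gives smooth dependence on the parameters. Thus
\begin{equation}\label{heat}
P(t)=e^{-tH}-dt\; e^{-tH/2}\,Q^\dagger\, e^{-tH/2}
\end{equation}
is a propagator.

For the second claim, let $s_0,\dots,s_k$ be barycentric coordinates, and average the product of the forms $P_i(s_it)$ over all orderings of the factors. Condition (1) holds for each product, and (2) holds for the average. Near a point with $t>0$, some factor has a smooth kernel, while the other factors and their transposes preserve smooth sections. This gives (3).
\end{proof}

A smooth family of metrics over $\Delta_k$ also gives a propagator over $\Delta_k$. One uses \eqref{heat} with $H=[d_{\Delta_k}+Q,Q^\dagger]$.

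\section{Ribbon graphs}

We recall two spaces from \cite[Sections 3--6]{CTZ}. A point of $G(n,m)$ is a metrised ribbon graph with $n$ incoming and $m$ outgoing boundary components. Each boundary component has an origin, marked by an external edge of length zero. The outgoing components are disjoint embedded circles, and the components of their complement are called chords. Every loop has positive length, and so does every path joining two endpoints of a chord. We parametrise each boundary component by $\R/\Z$, starting at its origin and proportionally to length. An outgoing circle is traversed in the direction of the incoming boundary on its other side.

An outgoing circle of one graph can be glued to an incoming boundary of another when their lengths agree. A point of $MG(n,m)$, called a meta-graph, is a directed graph without oriented cycles whose vertices are decorated by points of the spaces $G$. Two vertices may be merged, by gluing their decorations, if the lengths agree along all edges between them and no oriented cycle results.

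It is shown in \cite{CTZ} that $MG$ is a prop with a piecewise linear stratification, and that it models Segal's prop. (The disc with one input carries no ribbon graph, and plays no role here.) We use the dg prop $C_*(MG)$ of that paper. It is spanned by triples $(A,f,\eta)$, taken modulo subdivision and affine isomorphism, where $A$ is a compact polytope, $f:A\to MG(n,m)$ is piecewise linear, and $\eta$ is a piecewise smooth form on $A$. A \emph{lax algebra} over it is a lax symmetric monoidal dg functor to complexes whose tensor product maps are quasi-isomorphisms.

Now consider a ribbon graph $\gamma$ with incoming \emph{legs}, which have no length, and with outgoing \emph{ends}, which are univalent vertices. We allow a leg to run directly to an end. Let $I$ be a finite set, let $E_\alpha\in\F$ for $\alpha\in I$, and put $B_I=\prod_\alpha B_{E_\alpha}$. The legs and ends cut the boundary of $\gamma$ into segments. Suppose that each segment is labelled by an element of $I$. An edge, leg or end whose sides are labelled $\alpha,\alpha'$ then determines the complex $\cH(E_\alpha,E_{\alpha'})$, which we pull back to $B_I$.

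Call a metric on $\gamma$ \emph{admissible} if the edges of length zero form a forest, each tree of which contains at most one end.

\begin{lem}\label{forms}
A propagator determines a smooth form $K_\gamma$ on the space of admissible metrics. Its values are fibrewise operators over $B_I$, from the tensor product of the complexes at the legs to the tensor product of the complexes at the ends. It has the following properties.
\begin{enumerate}
\item $dK_\gamma+[Q,K_\gamma]=0$.
\item Where an internal edge has length zero, $K_\gamma$ pulls back to the form of the contracted graph. Where the edge at an end has length zero, the output at that end is the ordered product of the other elements at the adjacent vertex.
\item Attaching ends of one graph in place of legs of another corresponds to composition, and disjoint union corresponds to tensor product.
\item Changing the labels by a map $I\to J$ which respects the families corresponds to pulling back along $B_J\to B_I$.
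\end{enumerate}
\end{lem}

\begin{proof}
We follow \cite[Section 4]{C2}. Suppose first that all lengths $t_e$ are positive. Put the kernel of $P(t_e)$ on each edge $e$, and the inputs on the legs. At each vertex other than an end, take the trace of the cyclically ordered product. By the symmetry of $P$, no direction need be chosen on the edges. Properties (1), (3) and (4) are immediate, because the kernels are closed and composition and trace are fibrewise chain maps.

Near an arbitrary admissible metric, consider the forest of edges which have length zero at that metric. Root each tree at its end if it has one, and at any vertex otherwise. Keep the kernels on the remaining edges, where they are smooth. In each tree, multiply towards the root, applying the operator $P(t_e)$ along each edge, and take the trace at the root unless it is an end. For positive lengths this is the same form as before. It is smooth up to $t_e=0$, since $P$ is. Properties (1), (3) and (4) extend by continuity, and (2) follows from $P(0)=\id$.
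\end{proof}

\section{Chains and currents}

\subsection{Currents on the parameter spaces}
Let $B$ be a compact complex manifold. Let $\cN$ be a tensor product of $l$ complexes $\cH(E,F)$, pulled back to $B$. It is an elliptic complex on $B\times M^l$.

Twist $\cN$ by the canonical bundle of $B$ and shift it by $\dim_\C B$. Let $\cD(\cN)$ be the space of those distributional sections of the result all of whose derivatives along $M^l$ lie in a single Sobolev space. In local trivialisations over $B$, this is
$$\bigcup_s H^{-s}(B)\otimes C^\infty(M^l).$$
For $l=0$ it is the continuous dual of $\Omega^{0,*}(B)$.

The local description shows that fibrewise operators act on these spaces. It also shows that a holomorphic map $g:B'\to B$ gives a chain map $g_*:\cD(g^*\cN)\to\cD(\cN)$. These maps are functorial in $g$, and for a fibrewise operator $K$ we have the projection formula
\begin{equation}\label{projection}
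K\circ g_*=g_*\circ g^*K .
\end{equation}

\begin{lem}\label{regularity}
The complex $\cD(\cN)$ retracts, by a continuous homotopy, onto a finite dimensional space of smooth sections. The inclusion of all smooth sections is a quasi-isomorphism, and so is the external product $\cD(\cN)\otimes\cD(\cN')\to\cD(\cN\boxtimes\cN')$.
\end{lem}

\begin{proof}
Hodge theory on $B\times M^l$ gives $\id-\pi=[Q,h]$. Here $\pi$ is a smoothing projection of finite rank and $h$ is a pseudodifferential operator of order $-1$. Iterated commutators of $h$ with covariant derivatives again have order $-1$. Hence $h$ preserves the condition defining $\cD(\cN)$. This proves the first two claims. The last reduces to the K\"unneth theorem for smooth sections of elliptic complexes.
\end{proof}

\subsection{Chains with coefficients}
Parametrising a boundary by $\R/\Z$ involves dividing by its length. We therefore use semialgebraic chains, for which we refer to \cite{HLTV}. Let $V$ be one of the complexes $\cD(\cN)$, or a finite dimensional complex. It is an increasing union of Fr\'echet spaces, and a smooth $V$-valued form will mean one with values in one of them.

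\begin{defn}
For a compact polyhedron $Y\subset\R^N$, let $C_*(Y;V)$ be the span of the $V$-valued currents
$$\xi\longmapsto\int_S\omega\wedge f^*\xi .$$
Here $S$ is a compact semialgebraic chain, $f$ is a smooth semialgebraic map defined near $S$ with $f(S)\subset Y$, and $\omega$ is a smooth $V$-valued form defined near $S$.
\end{defn}

By Stokes' theorem this is a complex. Its elements, which we call chains, have order zero. A chain can thus be restricted to a semialgebraic subset $Z$. The result is the chain obtained by cutting $S$ down to the closure of $S\cap f^{-1}(Z)$. Chains can also be multiplied by smooth operator valued forms, and pushed forward along smooth semialgebraic maps. Using restriction, both operations can be carried out piecewise.

\begin{lem}\label{chains}
For a subpolyhedron $Y'\subset Y$, the homology of $C_*(Y;V)/C_*(Y';V)$ is $H_*(Y,Y')\otimes H(V)$. It is computed by cellular chains with constant coefficients in $V$.
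\end{lem}

\begin{proof}
By Lemma \ref{regularity} we may assume $V=\C$. We check the Eilenberg-Steenrod axioms for polyhedral pairs and piecewise linear maps. Exactness is clear. Homotopy invariance follows by taking the product of a chain with $[0,1]$. Excision holds because the quotient is the space of restrictions of chains to $Y\setminus Y'$. Finally, a chain in a point kills all test forms of positive degree, so the complex of a point is $\C$.
\end{proof}

\section{A Hochschild complex for families}

For $l\ge1$, let
$$Y_l=\{\theta_1\le\dots\le\theta_l\le\theta_1+1\}/\Z\ \cong\ S^1\times\Delta_{l-1}.$$
A point of $Y_l$ is a configuration of $l$ marked points on $\R/\Z$. They cut the circle into $l$ arcs, the $i$th of which runs from $\theta_i$ to $\theta_{i+1}$, where $\theta_{l+1}=\theta_1+1$. A \emph{word} $w=(E_1,\dots,E_l)$ in $\F$ labels the arcs by families. We attach to the point $\theta_i$ the complex $\cH(E_{i-1},E_i)$, with indices taken modulo $l$, and set
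$$B_w=\prod_i B_{E_i},\qquad \cH_w=\bigotimes_i\cH(E_{i-1},E_i),\qquad V_w=\cD(\cH_w).$$
The tensor product is formed over $B_w$. So there is one parameter for each arc and one copy of $M$ for each marked point.

If $l\ge2$, we can \emph{collapse} the $i$th arc. This means composing the morphisms at its two endpoints, and then pushing forward along the projection which forgets $B_{E_i}$. It gives a chain map
$$d_i:V_w\to V_{w\setminus E_i}.$$
Collapses of different arcs commute, by associativity and \eqref{projection}.

For an $m$-tuple of words $w$ we define $Y_w$, $B_w$ and $\cH_w$ as products over the $m$ circles, and again put $V_w=\cD(\cH_w)$.

\begin{defn}
The complex $L_*(\F)[m]$ is the quotient of $\bigoplus_w C_*(Y_w;V_w)$ by two kinds of relations. The first is cyclic renumbering of the points on a circle. The second identifies a chain in the face where an arc has length zero with the chain obtained by collapsing that arc.
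\end{defn}

In particular $L_*(\F)[0]=\C$. The cells $\sigma_l=\{\theta_1=0\}\subset Y_l$, with constant coefficients, span a subcomplex
$$CH_*(\F)=\bigoplus_{l\ge1}\ \bigoplus_{w=(E_1,\dots,E_l)}V_w[l-1]\ \subset\ L_*(\F)[1].$$
Its differential is $Q$ plus the alternating sum of the $d_i$. For a single module $E$, parametrised by a point, this is the Hochschild complex of the algebra $\cH(E,E)$.

\begin{prop}\label{hochschild}
The inclusion $CH_*(\F)\to L_*(\F)[1]$ is a quasi-isomorphism. So are the external products $L_*(\F)[m]\otimes L_*(\F)[m']\to L_*(\F)[m+m']$.
\end{prop}

\begin{proof}
Every chain is uniquely the sum of its restrictions to the open faces of $Y_w$. Filter $L_*(\F)[m]$ by the number of arcs. The graded pieces are then the coinvariants, under finite groups of renumberings, of sums of complexes $C_*(Y_w;V_w)/C_*(\partial Y_w;V_w)$. The filtration is exhaustive and bounded below. The second claim now follows from Lemmas \ref{regularity} and \ref{chains}.

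Put $\tau_l=\{0\le\theta_1\le\dots\le\theta_l\le1\}$. The renumberings of $\sigma_l$ and $\tau_l$ form a cell decomposition of $(Y_l,\partial Y_l)$, and they are permuted freely. By Lemma \ref{chains}, the subcomplex spanned by all $\sigma_l$ and $\tau_l$ with constant coefficients is quasi-isomorphic to $L_*(\F)[1]$.

The quotient of this subcomplex by $CH_*(\F)$ is a bar complex, whose differential collapses all arcs except the one containing the origin. The usual contraction applies to it. Namely, split that arc in two, push forward along the diagonal $B_E\to B_E\times B_E$ of its parameter space, and place $\id_E$ at the new marked point.
\end{proof}

\section{Action of the moduli spaces}

\begin{thm}\label{main}
Let $\A$ be a Hermitian Calabi-Yau elliptic space and let $\F$ be a set of families of $\A$-modules. Each propagator determines chain maps
$$C_*(MG(n,m))\otimes L_*(\F)[n]\to L_*(\F)[m]$$
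which make $n\mapsto L_*(\F)[n]$ a lax algebra over $C_*(MG)$. A subset of $\F$, with the restricted propagator, gives a lax subalgebra. Any $k+1$ of these structures are the vertices of a family of structures over $\Omega^*(\Delta_k)$.
\end{thm}

\begin{proof}
For a polytope $A$, define $L_A[m]$ like $L_*(\F)[m]$, with $A\times Y_w$ in place of $Y_w$. We first take an affine map from $A$ to a closed cell of $G(n,m)$, and construct from it a chain map $O:L_A[n]\to L_A[m]$.

\subsection*{Step 1: the formula}
Fix an $n$-tuple of words $w$, and let $I$ be its set of arcs. A point of $A\times Y_w$ gives a graph $\gamma$ with marked points on its incoming boundary. Attach a leg at each marked point. Erase the external edges, remembering only the origins they define. We call the result the \emph{marked graph}.

The space $A\times Y_w$ is covered by finitely many closed semialgebraic pieces $Z$, one for each way of distributing the legs over the sides of the edges and ordering them along each edge. On a piece, the marked graph has a fixed combinatorial type, although some of its edges may have length zero. Its lengths, and the positions of its vertices on the outgoing circles, are rational functions without poles.

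The edges and legs which meet an outgoing circle mark points on it, in a definite cyclic order. There is at least one such point, because otherwise the other side of the circle would be an incoming boundary without marked points. Let $I'$ be the set of arcs into which the outgoing circles are cut. Each of these arcs runs along part of exactly one incoming arc. This gives a map $I'\to I$, and we label each outgoing arc by the family of its image. We obtain an $m$-tuple of words $w'$ and maps
$$q:Z\to A\times Y_{w'},\qquad g:B_w\to B_{w'} .$$
The map $q$ records the point of $A$ and the positions of the new marked points. The holomorphic map $g$ gives each outgoing arc the parameter of its incoming arc. It repeats some coordinates and forgets others.

Delete the outgoing circles, and let each edge or leg which met them have its own end. This gives a graph $\gamma'$ labelled by $I$. Its metric is admissible, by the conditions defining $G(n,m)$. The form $K_{\gamma'}$ takes values in fibrewise operators $\cH_w\to g^*\cH_{w'}$. It is smooth up to the boundary, so it extends smoothly to a neighbourhood of $Z$. For a chain $z$ in $Z$ with values in $V_w$, put
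\begin{equation}\label{action}
O(z)=q_*\,g_*\,(K_{\gamma'}\,z).
\end{equation}
By Lemma \ref{forms}(1), this commutes with the differentials. Note that currents are only multiplied by smooth families and pushed forward. They are never restricted to a diagonal of the parameter space.

\subsection*{Step 2: the pieces fit together}
Contract all edges of length zero in the marked graph. The \emph{reduced} graph so obtained depends only on the point of $G(n,m)\times Y_w$, and not on the piece or the closed cell. Decompose $z$ by restriction, so that a fixed set of edges has length zero on each summand. We claim that \eqref{action} is unchanged in $L_A[m]$ when one of these edges is contracted. There are three cases.
\begin{enumerate}
\item The edge does not meet an outgoing circle. Then Lemma \ref{forms}(2) applies directly.
\item The edge lies on an outgoing circle. Then $\gamma'$, $q$ and $g$ do not change.
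\item The edge joins an outgoing circle to a vertex of a chord. Before the contraction, it gives one output, which is the product $a_1\cdots a_j$ of the other elements at that vertex. After the contraction, there are $j$ outputs $a_1,\dots,a_j$, separated by arcs of length zero. Collapsing these arcs multiplies the outputs and forgets the additional copies of the parameters. So the two chains agree in $L_A[m]$.
\end{enumerate}
Thus \eqref{action} can always be computed on the reduced graph, and the formulas for different pieces agree on overlaps. Every chain is a sum of chains in the pieces, so we obtain a chain map on $C_*(A\times Y_w;V_w)$.

This map clearly respects renumbering. Suppose now that an incoming arc $\alpha$ has length zero on $z$. In the reduced graph, the legs at its two endpoints are adjacent at one vertex. If this vertex lies on a chord, the trace there depends only on the product of the two inputs. If it lies on an outgoing circle, the inputs pass to the output, separated by an arc of length zero which we may collapse. In both cases the parameter of $\alpha$ occurs nowhere else and is forgotten. By \eqref{projection} it may be forgotten first. Hence $O$ respects the collapse relation, and it descends to $L_A[n]$.

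\subsection*{Step 3: gluing}
The same construction applies in the presence of further circles which are left untouched. Operations on disjoint sets of circles commute, because they involve disjoint sets of variables. Together they give the operation of the disjoint union.

Suppose that, over $A$, some outgoing circles of $\gamma_1$ have the same lengths as some incoming boundaries of $\gamma_2$. Let $\gamma$ be the glued graph. The gluing changes no length, so the remaining boundaries keep their parametrisations. Mark $\gamma_1$ as in Step 1, and use the resulting points on its outgoing circles to mark $\gamma_2$. Then $\gamma'$ is obtained by attaching the corresponding ends of $\gamma_1'$ in place of legs of $\gamma_2'$. Each side of an edge of $\gamma_2'$ inherits its parameter through $g_1$. Therefore
$$q=q_2q_1,\qquad g=g_2g_1,\qquad K_{\gamma'}=(q_1^*g_1^*K_{\gamma_2'})\circ K_{\gamma_1'},$$
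where the last equation is Lemma \ref{forms}(3) and (4). The projection formula now gives $O_\gamma=O_{\gamma_2}O_{\gamma_1}$.

\subsection*{Step 4: meta-graphs}
Let $(A,f,\eta)$ be a generator of $C_*(MG(n,m))$. After subdividing, we may assume that $f$ is given by a fixed directed graph and, for each vertex, an affine map from $A$ to a closed cell of one of the spaces $G$. Given $x\in L_*(\F)[n]$, form the chain $\eta[A]\times x\in L_A[n]$. Apply the operations of the vertices, in any order compatible with the directed edges. Then push forward along the projection which forgets $A$.

By Steps 2 and 3, the result depends neither on the order nor on the representative of the meta-graph. The operations $O$ commute with push-forward along affine maps of polytopes. So the result is additive under subdivision of $A$, and it is compatible with the boundary of $A$. We have therefore defined a chain map. Composition and tensor product in $MG$ are given by joining and juxtaposing directed graphs, so the axioms of an action hold by construction. The tensor product maps are quasi-isomorphisms by Proposition \ref{hochschild}.

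Every family which occurs in the output already occurs in the input. Hence a subset of $\F$ gives a subalgebra. Finally, the whole construction applies to a propagator over $\Delta_k$, with coefficients in $V_w\otimes\Omega^*(\Delta_k)$. The last claim thus follows from Lemma \ref{propagators}.
\end{proof}

\begin{cor}
The homology of $MG$ acts on the homology of $CH_*(\F)$. The action depends only on $\A$, its trace and $\F$.
\end{cor}

\begin{remk}\label{old}
Let $\F=\{\A\}$, parametrised by a point. Then $g$ is trivial, \eqref{heat} is the propagator of \cite{C2}, and \eqref{action} is the formula of \cite[Section 8]{CTZ}. The only difference lies in the model for the Hochschild complex. In \cite{CTZ} a further marked point, labelled by the unit, is placed at the origin of each outgoing circle. Inserting this point is the usual quasi-isomorphism from the complex of the cells $\sigma_l,\tau_l$ to the normalised Hochschild complex. In the same way, a single module $E$ gives the theory of the elliptic space $\cH(E,E)$.
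\end{remk}

\section{The family of points}

From now on $X$ is a connected compact complex manifold of dimension $r$, with a nowhere vanishing holomorphic $r$-form $\mathrm{vol}$. We take $\A=\Omega^{0,*}(X)$ and $\Tr(a)=\int_Xa\wedge\mathrm{vol}$. A Hermitian metric on $X$, rescaled so that $\mathrm{vol}$ has unit length, makes this a Hermitian Calabi-Yau elliptic space \cite[Section 3.2]{C2}. The metric need not be K\"ahler.

All families are now $\Z$-graded. A family over $B$ is then a \emph{cohesive module} on $B\times X$. We use two results of Block \cite[Section 4]{B}; see also \cite{BSW}.
\begin{enumerate}
\item A cohesive module is locally isomorphic to the Dolbeault complex of a bounded complex of holomorphic vector bundles.
\item On a compact complex manifold, the homotopy category of cohesive modules is equivalent to the bounded derived category of complexes of $\cO$-modules with coherent cohomology.
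\end{enumerate}
In particular there is a cohesive module $\Pi$ on $X\times X$ which represents $\cO_\Delta$. We regard it as a family parametrised by the first factor, with coordinate $b$, and call it the \emph{family of points}. Let $\F$ be a set of families containing $\Pi$.

\subsection{The character map}
On each $W_E$ choose a connection $\nabla$ in the $(1,0)$-directions of $X$. For a formal even variable $u$, put
$$R_E(u)=[Q_E,\nabla]+u\nabla^2 .$$
This is an operator of order zero, and $(Q_E+u\nabla)^2=uR_E(u)$. So $R_E(u)$ commutes with $Q_E+u\nabla$. The form $R_E=R_E(0)$ represents the Atiyah class along $X$.

For $a=a_1\otimes\dots\otimes a_l\in\cH_w$, set $\hat a_i=a_i+d\theta_i\,\nabla a_i$. Define a form on $Y_w\times B_w\times X$ by
$$\Theta(a)=\str\prod_{i=1}^l\Big(\hat a_i\;e^{(\theta_{i+1}-\theta_i)R_{E_i}(u)}\Big).$$
The exponentials are finite sums. Integration over $Y_w$ and $B_w$ gives a map
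$$\chi_u:L_*(\F)[1]\to\Omega^{*,*}(X)[u].$$
It respects renumbering because the supertrace is cyclic. It respects collapses because $\widehat{aa'}=\hat a\,\hat a'$ when the two points coincide. This is a version of the Chern character formulas of \cite{BG,BW}.

Write $\chi=\chi_0$. Let $\rot$ be the operation of the cycle in $G(1,1)$ which turns a circle once.

\begin{lem}\label{character}
The map $\chi$ is a chain map to $(\Omega^{*,*}(X),\dbar)$. On homology, $\chi\circ\rot=\pm\,\partial\circ\chi$.
\end{lem}

\begin{proof}
Let $\iota$ be contraction with the vector field $\sum\partial/\partial\theta_i$. Then
$$(Q+u\nabla-u\iota)\,\hat a_i=\widehat{Qa_i}-d\theta_i\,\big(R_{E_{i-1}}(u)\,a_i-a_i\,R_{E_i}(u)\big).$$
The last term cancels the terms containing $d\theta_i$ in the exterior derivative of the two neighbouring exponentials. Hence
$$(d_{Y_w}-u\iota+\dbar_{B_w}+\dbar_X+u\partial_X)\,\Theta(a)=\Theta(Qa).$$
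At $u=0$ this gives the first claim. The form $\Theta(a)$ is invariant under rotation. So its integral over $\rot(x)$ equals, up to sign, the integral of $\iota\Theta(a)$ over $x$. For a cycle $x$, the terms linear in $u$ now show that $\partial\chi(x)\mp\chi(\rot x)$ is $\dbar$-exact.
\end{proof}

We regard $V_{(\Pi)}$ as a subcomplex of $CH_*(\F)$. Its smooth elements are endomorphisms $v$ of $\Pi$ with values in $(r,0)$-forms in $b$, and $\chi(v)=\int_b\str(v\,e^{R_\Pi})$.

\begin{lem}\label{residue}
The map $\chi:V_{(\Pi)}\to\Omega^{*,*}(X)$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
By Lemma \ref{regularity} we may use smooth sections. Then $\chi$ comes from an $\cO_X$-linear map of bounded complexes of fine sheaves on the second factor $X$. It suffices to show that this map is an isomorphism on cohomology sheaves.

Work near a point of a small coordinate polydisc $U$. Since $\Pi$ is acyclic off the diagonal, we may use sections which have compact support in $b\in U$. On $U\times U$, the module $\Pi$ is homotopy equivalent to the Dolbeault complex of the Koszul complex
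$$\Lambda(\psi_1,\dots,\psi_r),\qquad\text{with differential }\sum_i(b_i-x_i)\psi_i^*,$$
where $\psi_i^*=\partial/\partial\psi_i$. The Atiyah class is natural, and the supertrace is cyclic. So we may compute with the Koszul complex and the trivial connection, for which $R=-\sum dx_i\,\psi_i^*$.

The cohomology of the source is free over $\cO_X$ on the classes $\psi_J^*\,db$. Here $J$ runs over the subsets of $\{1,\dots,r\}$, and $db=db_1\cdots db_r$. Let $\rho$ be a cutoff function on the disc, equal to $1$ near the values of $x_i$ under consideration. Put
$$e_i=1-\Big[Q,\frac{(1-\rho(b_i))\,\psi_i}{b_i-x_i}\Big]=\rho(b_i)+\frac{\dbar\rho(b_i)\,\psi_i}{b_i-x_i}.$$
Then $e_1\cdots e_r\,\psi_J^*\,db$ is a representative with compact support in $b$. For $r=1$, Cauchy's formula gives
$$\chi(e_1\psi_1^*\,db)=\pm2\pi i,\qquad\chi(e_1\,db)=\pm2\pi i\,dx .$$
In general the integral is a product of $r$ such factors. So the class of $\psi_J^*\,db$ is sent, up to sign, to $(2\pi i)^r\prod_{i\notin J}dx_i$. These forms are a basis of $\bigoplus_p\Omega_X^p$.
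\end{proof}

\subsection{Collapsing an arc labelled by points}

\begin{lem}\label{collapse}
Let $w$ be a word of length at least two with $E_i=\Pi$. Then $d_i:V_w\to V_{w\setminus E_i}$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Let $b$ be the parameter of the arc, and let $x,x'\in X$ be the variables at its endpoints. Let $T$ be the product of all other factors of $B_w\times X^l$. The smooth part of $V_w$ is the Dolbeault complex of
$$\Omega^r_b[r]\otimes\Pi^\vee(b,x)\otimes\Pi(b,x')\otimes N,$$
where $N$ is a cohesive module on $X\times X\times T$. The map $d_i$ restricts to $x=x'$, pairs $\Pi^\vee$ with $\Pi$, and integrates over $b$. It comes from an $\cO$-linear map of bounded complexes of fine sheaves on $X\times X\times T$, so we may argue locally there. Locally $N$ is the Dolbeault complex of a bounded complex of free $\cO$-modules. Filtering by degree, we reduce to $N=\cO$.

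Now $\Omega^r_b[r]\otimes\Pi^\vee(b,x)$ represents the structure sheaf of $\{b=x\}$, and this submanifold is transverse to $\{b=x'\}$. So the cohomology of the source is the structure sheaf of $\{x=x'\}$, in degree zero. The same holds for the target.

In the Koszul model, the cohomology of the source is generated by $db$ times the morphism which sends $\psi_1\cdots\psi_r$ to $1$. On $x=x'$ this morphism becomes $\pm\psi_1^*\cdots\psi_r^*$. By the computation in Lemma \ref{residue}, the generator is sent to $\pm(2\pi i)^r$. This is a generator of the target.
\end{proof}

\begin{prop}\label{hodge}
Both maps in $V_{(\Pi)}\to L_*(\F)[1]\xrightarrow{\ \chi\ }\Omega^{*,*}(X)$ are quasi-isomorphisms.
\end{prop}

\begin{proof}
By Lemma \ref{residue} and Proposition \ref{hochschild}, it suffices to treat the inclusion $V_{(\Pi)}\subset CH_*(\F)$. Filter by the length of the word. The first page of the spectral sequence is the complex
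$$\cdots\to U_3\to U_2\to U_1,\qquad U_l=\bigoplus_{w=(E_1,\dots,E_l)}H(V_w),$$
with differential $\delta=d_1-d_2+\cdots$.

By Lemma \ref{collapse}, we can define $s:U_l\to U_{l+1}$ on $H(V_w)$ as the inverse of $d_1:H(V_{(\Pi,w)})\to H(V_w)$. Collapses commute, so $d_{i+1}s=sd_i$ on $U_l$ for $l\ge2$. Hence $\delta s+s\delta=\id$ on $U_l$ for $l\ge2$, and the complex is exact there.

On $U_1$ put $\epsilon=d_2s:U_1\to H(V_{(\Pi)})$. Then $\delta s=\id-\epsilon$, so $H(V_{(\Pi)})$ surjects onto $U_1/\delta U_2$. On $U_2$ we have
$$\epsilon d_1=d_2d_2s=d_2d_3s=\epsilon d_2,$$
so $\epsilon$ kills $\delta U_2$. By Lemma \ref{collapse}, $\epsilon$ is bijective on $H(V_{(\Pi)})$. Therefore $H(V_{(\Pi)})\to U_1/\delta U_2$ is an isomorphism. The filtration is exhaustive and bounded below, so the result follows.
\end{proof}

\section{The B-model of a compact complex manifold}

\begin{thm}\label{bmodel}
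Let $X$ be a connected compact complex manifold with a holomorphic volume form, and let $\F$ contain the family of points. Up to equivalence, the lax algebra $L_*(\F)$ depends only on $(X,\mathrm{vol})$, and $\chi$ gives isomorphisms
$$H\big(L_*(\F)[m]\big)\cong\Big(\bigoplus_{p,q}H^q(X,\Omega_X^p)\Big)^{\otimes m}.$$
Moreover:
\begin{enumerate}
\item rotation of the circle acts by $\pm\partial$;
\item the pair of pants with two outputs is dual, up to sign, to the Yoneda product on $\Ext^*_{X\times X}(\cO_\Delta,\cO_\Delta)$;
\item the annulus with two inputs gives a perfect pairing.
\end{enumerate}
\end{thm}

\begin{proof}
The isomorphisms follow from Propositions \ref{hochschild} and \ref{hodge}. Two choices of $\F$ and $\Pi$ are both contained in their union. The two inclusions commute with $\chi$, so they are quasi-isomorphisms. The choice of propagator is covered by Theorem \ref{main}, and we use \eqref{heat} from now on. Statement (1) is Lemma \ref{character}.

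Write $\mathsf H=H(V_{(\Pi)})$ and $\Ext^*=\Ext^*_{X\times X}(\cO_\Delta,\cO_\Delta)=H(\End\Pi)$. Under composition, $\mathsf H$ is a free $\Ext^*$-module on the class $v_0=\mathrm{vol}(b)\,\id_\Pi$, which has degree $-r$. For $a\in\Ext^*$ put
$$\varphi_a(v)=\int_b\Tr(av).$$
By Serre duality on $X\times X$, the map $a\mapsto\varphi_a$ identifies $\Ext^*$ with the dual of $\mathsf H$.

For (2), take two outgoing circles joined by a chord of length one, with all three origins at endpoints of the chord. Let $\nu:\mathsf H\to\mathsf H\otimes\mathsf H$ be its operation. An element $v\in V_{(\Pi)}$ has one arc, which labels both sides of the chord and both outgoing circles. So $\nu(v)$ is obtained by multiplying one factor of the kernel of $e^{-H}$ on $\End\Pi$ by $v$, and pushing forward along $b\mapsto(b,b)$. For cocycles $a,a'$ this gives
$$(\varphi_a\otimes\varphi_{a'})\,\nu(v)=\pm\int_b\Tr\big(a\,v\,e^{-H}(a')\big)=\pm\varphi_{a'a}(v),$$
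because $e^{-H}$ is homotopic to the identity. This proves (2). It also shows that
$$(\varphi_a\otimes1)\,\nu(v)=\pm av,\qquad(1\otimes\varphi_a)\,\nu(v)=\pm va .$$

Let $\beta$ be the pairing given by a circle of length one with an input on each side. The composites $(1\otimes\beta)(\nu\otimes1)$ and $(\beta\otimes1)(1\otimes\nu)$ both come from the component of $MG(2,1)$ which corresponds to the pair of pants. So they agree up to sign. Applying $\varphi_a$ gives $\beta(av,v')=\pm\beta(v,v'a)$.

The pairing $\beta$ is the integral of a supertrace, so it has degree zero. Hence $\beta(v_0,-)$ is supported in degree $r$. It therefore equals $\varphi_z$ for some $z\in\Ext^0=\C$, and
$$\beta(av_0,v')=\pm z\,\varphi_a(v').$$
Thus $\beta$ is either perfect or zero.

To exclude the second case, add to $\F$ the modules $\cO_X$ and $\Pi_x=\Pi|_{\{x\}\times X}$, each parametrised by a point. This does not change the theory. Their identity maps are cycles, and $\beta(\id_{\cO_X},\id_{\Pi_x})$ is, up to sign, the supertrace of $e^{-H}$ on $\Hom(\cO_X,\Pi_x)$. The supertrace of a smoothing endomorphism of an elliptic complex equals its supertrace on cohomology. Here that is the Euler characteristic of a skyscraper sheaf, which is $1$. This proves (3).
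\end{proof}

Let $E$ be a cohesive module on $X$, for instance a complex of holomorphic vector bundles, and put $\cE=\cH(E,E)$. By Remark \ref{old}, $L_*(\{E\})$ is the theory which \cite{CTZ} attach to $\cE$. By Theorem \ref{main}, it is a subalgebra of $L_*(\{E,\Pi\})$.

\begin{thm}\label{compare}
The inclusion $L_*(\{E\})\to L_*(\{E,\Pi\})$ is a quasi-isomorphism if and only if $\cO_\Delta$ lies in the thick subcategory generated by $E^\vee\boxtimes E$. This holds if $X$ is projective and $E$ generates its derived category. If it holds for some $E$, then $X$ is an algebraic space.
\end{thm}

\begin{proof}
Let $N$ be a cohesive module on $X\times X$, regarded as a family over the first factor. Form the bar complex
$$\mathsf B(N)=\bigoplus_{k\ge0}\ \cH(N,E)\otimes\cE^{\otimes k}\otimes\cH(E,\Pi)\,[k],$$
in which $N$ and $\Pi$ have the same parameter $b$. Composition gives a map $\mu_N:\mathsf B(N)\to\Hom(\Pi,N)$, which is a natural transformation of dg functors of $N$.

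After multiplication by $\mathrm{vol}(b)$, the complex $\mathsf B(\Pi)$ is the sum of the smooth parts of the spaces $V_{(\Pi,E,\dots,E)}$. Its differential collapses the arcs labelled $E$. Collapsing the arc labelled $\Pi$ gives a map $\mathsf B(\Pi)\to CH_*(\{E\})$, which is a quasi-isomorphism by Lemma \ref{collapse}. The inclusion of these words in $CH_*(\{E,\Pi\})$ is a homotopy between this map and $\mu_\Pi$. By Propositions \ref{hochschild} and \ref{hodge}, the inclusion in the theorem is therefore a quasi-isomorphism if and only if $\mu_\Pi$ is.

The modules $N$ for which $\mu_N$ is a quasi-isomorphism form a thick subcategory. It contains $N=E^\vee\boxtimes E$, because then $\cH(N,E)=E^\vee\otimes\cE$, and inserting the unit of $\cE$ contracts the augmented bar complex. This proves one implication.

For the converse, write $\mathsf B(\Pi)=\bigcup_j\Hom(\Pi,\mathcal B_j)$. Here $\mathcal B_j$ is the complex of sheaves on $X\times X$ formed by the terms $\cH(\Pi,E)\otimes\cE^{\otimes k}\otimes E$ with $k\le j$. On the first factor, $\cH(\Pi,E)$ represents $E^\vee$. So $\mathcal B_j$ lies in the thick subcategory generated by $E^\vee\boxtimes E$. If $\mu_\Pi$ is a quasi-isomorphism, then $\id_\Pi$ factors up to homotopy through some $\mathcal B_j$. Hence $\cO_\Delta$ is a direct summand of $\mathcal B_j$ in the derived category.

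If $X$ is projective and $E$ is a generator, then $E^\vee\boxtimes E$ generates the derived category of $X\times X$, by GAGA and \cite[Section 3.4]{BV}. So the condition holds.

Finally, suppose that the condition holds. Using $\cO_\Delta$ as an integral kernel, we see that $E$ generates every perfect complex on $X$. The functor $N\mapsto R\Gamma\big(N\otimes(E\boxtimes E^\vee)\big)$ takes values in $\cE$-bimodules. It sends $\cO_\Delta$ to $\cE$, and $E^\vee\boxtimes E$ to the free bimodule. Thus $\cE$ is smooth, as well as proper, and the dg category of perfect complexes on $X$ is saturated. To\"en and Vaqui\'e \cite[Th\'eor\`eme 1.1]{TV} proved that a compact complex manifold with this property is an algebraic space.
\end{proof}

\begin{ex}\label{iwasawa}
Let $X$ be the Iwasawa manifold, the quotient of the complex Heisenberg group by its lattice of Gaussian integer points. It carries the holomorphic forms $dz_1$, $dz_2$ and $\phi=dz_3-z_1dz_2$, whose product is a volume form. We have $\partial\phi=-dz_1\wedge dz_2$, which is non-zero in $H^0(X,\Omega_X^2)$. By Theorem \ref{bmodel}, the TCFT of $X$ has a finite dimensional space of states, a perfect pairing, and a non-zero rotation operator.

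On the Hochschild homology of an algebra, rotation acts by the Connes operator. By Kaledin's degeneration theorem \cite{K}, this operator vanishes on the Hochschild homology of every smooth and proper $\Z$-graded dg algebra over $\C$. So the theory of the Iwasawa manifold does not come from any such algebra.
\end{ex}

\end{document}
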